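# A short, computer-free proof that Drinfeld doubles of finite reflection groups are totally orthogonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Montgomery proved that every simple module for the Drinfeld double of a finite real reflection group, in characteristic not 2, has Frobenius–Schur indicator $+1$. Their proof uses machine computation for $F_4,H_4,E_6,E_7,E_8$. We give a short proof by hand that treats all characteristics other than 2 at once. It proves a stronger statement about centralizers of abelian subgroups.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic not 2. Groups are finite, and modules are finite-dimensional over $k$ unless stated otherwise. An *involution* is any element with $t^2=1$. A simple module for the Drinfeld double $D(G)$ has *indicator $+1$* if it has a nondegenerate symmetric invariant bilinear form.

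**Theorem 1** (Guralnick–Montgomery [GM]). *If $W$ is a finite real reflection group, then every simple $D(W)$-module has indicator $+1$.*

### Previous work

Kashina, Mason and Montgomery [KMM] proved this over $\mathbb C$ for symmetric and dihedral groups. The only full proof I know is that of [GM]. It has four parts:

- a formula for the indicators of $D(G)$;
- a study of Schur indices for the classical types;
- GAP and Magma computations with centralizers and normalizers of elements in $F_4,H_4,E_6,E_7,E_8$;
- a transfer to odd characteristic by a theorem of Thompson.

Theorem 1 is not a formal consequence of the reality of the representations of $W$; see the examples in [GM, §9] and [Ke].

### What is new

Let an involution $t$ normalize a group $C$, and put $c^*=tc^{-1}t$. A *$t$-form* on a $C$-module is a nondegenerate symmetric bilinear form $\beta$ with
$$\beta(cv,w)=\beta(v,c^*w)\qquad(c\in C).$$
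Call $(C,t)$ *orthogonal* if every simple $C$-module has a $t$-form. Over $\mathbb C$, this says that all the twisted indicators of [KM] equal $+1$.

An abelian subgroup $J\le G$ is *good in $G$* if there is an involution $t\in G$ inverting $J$ such that $(C_G(J),t)$ is orthogonal. The group $G$ is *good* if all its abelian subgroups are good in it.

**Theorem 2.** *Every finite real reflection group is good.*

Theorem 1 needs only cyclic $J$. The stronger statement passes to centralizers of involutions and to similar subgroups, so the types $B_n,H_3,E_6,E_7$ follow from the others. Brauer induction reduces the remaining work to nilpotent subgroups, which we handle by elementary geometry.

The proof uses the classification of reflection groups. It uses no computer, no character tables or lists of conjugacy classes of these groups, and no Schur indices. It does not assume that the representations of $W$ are real, even for $W=S_n$.

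For types $A$ and $B$, Theorem 2 is essentially in [GM, §7]. For general $W$ it appears to be new. It includes the result, checked by computer for the exceptional types in [GM], that every abelian subgroup of $W$ is inverted by an involution.

From [GM] I borrow the ideas of working with abelian subgroups and of treating $B_n$ and $D_n$ inside $S_{2n}$, but no result of [GM] is used. The use of Brauer induction is modelled on the Brauer–Witt reduction for Schur indices.

### Theorem 2 implies Theorem 1

A $D(G)$-module is a $G$-module with a grading $M=\bigoplus_{g\in G}M_g$ such that $xM_g=M_{xgx^{-1}}$. A bilinear form is invariant exactly when it is $G$-invariant and $M_g\perp M_h$ for $gh\ne1$.

A simple module is supported on one conjugacy class. So it has the form $kG\otimes_{kC}L$, where $C=C_G(g)$, the $C$-module $L$ is simple, and $x\otimes L$ has degree $xgx^{-1}$.

If $G$ is good, there is an involution $t$ inverting $g$ and a $t$-form $\beta$ on $L$. Put
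$$\langle x\otimes v,\ y\otimes w\rangle=\begin{cases}\beta\big(v,(tx^{-1}y)w\big)&\text{if }tx^{-1}y\in C,\\0&\text{otherwise.}\end{cases}$$
This is well defined because $t(xc)^{-1}y=c^*\,tx^{-1}y$. It is symmetric because $(tx^{-1}y)^*=ty^{-1}x$, and it is clearly $G$-invariant. It pairs $x\otimes L$ perfectly with $xt\otimes L$, which has the inverse degree, and with no other component. So the indicator is $+1$. ∎

## 2. Reduction to nilpotent subgroups

Tensor products of $t$-forms are $t$-forms. A linear character $\lambda$ has a $t$-form exactly when $\lambda(tct)=\lambda(c)^{-1}$. For a $C$-module $L$, let $L^\vee$ be the dual space with action $(cf)(v)=f(c^*v)$.

**Lemma 3.** *Let the involution $t$ normalize $C$.*

*(a) If $t$ normalizes $X\le C$ and the $X$-module $M$ has a $t$-form, then so does $\operatorname{Ind}_X^CM$.*

*(b) If $t'\in tC$ is an involution, then a $C$-module with a $t$-form has a $t'$-form.*

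*(c) Let $L$ be a simple $C$-module with no $t$-form. If $M$ has a $t$-form, then the number $n_L(M)$ of composition factors of $M$ isomorphic to $L$ or $L^\vee$ is even.*

*Proof.* (a) Pair $x\otimes v$ and $y\otimes w$ by $\beta(v,(x^*y)w)$ if $x^*y\in X$, and by $0$ otherwise. The verification is as above.

(b) Write $t'=tu$. Then $u^*=u$, and $\beta(v,uw)$ is a $t'$-form.

(c) Use induction on $\dim M$, and take a simple submodule $U$. If the form is nondegenerate on $U$, then $n_L(U)=0$ and $M=U\oplus U^\perp$. Otherwise $U\subseteq U^\perp$. Then $U^\perp/U$ has a $t$-form, and the two factors $U$ and $M/U^\perp\cong U^\vee$ together contribute $0$ or $2$. ∎

Two elements inverting $J$ lie in the same coset of $C_G(J)$. So, by (b), the choice of $t$ in the definition of "good" does not matter.

A *test subgroup* of $G$ is a subgroup
$$K=A\times P,\qquad A\text{ abelian of odd order},\quad P\text{ a 2-group}.$$
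We keep this notation throughout. Call $K$ *covered* if there is an orthogonal pair $(X,t)$ in $G$ such that $K\le X\le C_G(Z(K))$ and $t$ inverts $Z(K)$. This holds in each of the following cases:

- $K$ is abelian and is inverted by an involution. Take $X=K$.
- $K$ lies in a subgroup $H$ in which $Z(K)$ is good, for instance a good group $H$. Take $X=C_H(Z(K))$.

**Proposition 4.** *If every test subgroup of $G$ is covered, then $G$ is good.*

*Proof.* Let $J\le G$ be abelian and put $C=C_G(J)$. Since $J$ is a test subgroup, some involution $t$ inverts it.

Brauer's induction theorem at the prime 2 [Se, §10.2] gives
$$m\cdot1_C=\sum_i\operatorname{Ind}_{Y_i}^C\xi_i .$$
Here $m$ is odd, each $\xi_i$ is a virtual character, and each $Y_i$ is the direct product of a cyclic group of odd order and a 2-group. Reduction modulo a prime commutes with induction, so such an identity also holds in the Grothendieck ring of $kC$.

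Each $K_i=JY_i$ is a test subgroup with $J\le Z(K_i)$. Let $(X_i,t_i)$ cover it. Then $Y_i\le X_i\le C$ and $t_i\in tC$.

Let $L$ be a simple $C$-module. Multiplying the identity by $[L]$ and inducing in stages expresses $m[L]$ as an integer combination of modules induced from simple $X_i$-modules. These induced modules have $t$-forms by Lemma 3(a),(b). If $L$ had no $t$-form, applying the additive function $n_L$ and Lemma 3(c) would show that $m$ is even. ∎

## 3. Three closure properties

**Lemma 5.** *If $G$ and $G'$ are good, so are $G\times G'$ and $G\wr S_2$.*

*Proof.* An abelian subgroup of $G\times G'$ has the same centralizer as the product of its two projections. Tensor products of forms give the first claim.

Let $J\le G\wr S_2$ be abelian, with centralizer $C$, and let $\sigma$ be the swap. If $C\le G\times G$, the first claim applies. Otherwise choose $g\in C$ outside $G\times G$, taking $g\in J$ if possible. After conjugation, $g=(1,z)\sigma$. Elements of $G\times G$ commuting with $g$ are diagonal, so $J\cap(G\times G)$ is the diagonal copy of an abelian group $J_0\le G$. Put $C_0=C_G(J_0)$, and let $t_0\in G$ be an involution inverting $J_0$.

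If $g\notin J$, then $C=C_0\wr S_2$. Take $t=(t_0,t_0)$. A simple $C$-module is either induced from a simple $(C_0\times C_0)$-module, or is $L\otimes L$ with $\sigma$ acting as $\pm$ the flip. Use Lemma 3(a) in the first case and $\beta\otimes\beta$ in the second.

If $g\in J$, then $g^2=(z,z)$ shows that $z\in J_0$. Hence the involution $t=(t_0,t_0)\sigma$ inverts $J$. The group $C$ is generated by the diagonal copy of $C_0$ and the central element $g=g^*$. On a simple $C$-module $g$ is a scalar. So the module is simple for $C_0$, and its $t_0$-form is a $t$-form. ∎

For $a\in G$ put $N_a=\{x\in G:xax^{-1}=a^{\pm1}\}$.

**Lemma 6.** *Let $G$ be good. Let $R\le N_a$, and let $r:N_a\to R$ be a homomorphism that is the identity on $R$. If $J\le R$ is abelian and $C_R(J)$ centralizes $a$, then $J$ is good in $R$. In particular, $R$ is good if it centralizes $a$.*

*Proof.* The group $\langle J,a\rangle$ is abelian. Let $C$ be its centralizer in $G$, and let $t$ be an involution inverting it. Both lie in $N_a$. The involution $r(t)$ inverts $J$. Also $r(C)=C_R(J)$, because $C\supseteq C_R(J)$. Thus a simple $C_R(J)$-module is a simple $C$-module via $r$, and its $t$-form is an $r(t)$-form. ∎

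**Lemma 7.** *Let $H$ have index 2 in a good group $G$. If every abelian subgroup of $H$ is inverted by an involution of $H$, then $H$ is good.*

*Proof.* Let $J\le H$ be abelian, let $t\in H$ be an involution inverting it, and let $L$ be a simple module for $C=C_H(J)$. For $c\in C$, an element of $H$ inverting $\langle J,c\rangle$ lies in $tC$. So $c^*$ is conjugate to $c$ in $C$. Simple modules are determined by their traces, so $L^\vee\cong L$.

Since $[C_G(J):C]\le2$, Clifford theory gives a simple $C_G(J)$-module $M$ whose restriction contains $L$ exactly once. Then $M$ has a $t$-form and $n_L(M)=1$. By Lemma 3(c), $L$ has a $t$-form. ∎

## 4. The infinite families

By Lemma 5, it suffices to prove Theorem 2 for irreducible $W$.

**Dihedral groups.** If $J$ is not central, its centralizer is the rotation subgroup or an elementary abelian 2-group. Either is inverted by an involution. If $J$ is central, take $t$ to be a reflection. Every simple $W$-module is a $\pm1$-valued character or is induced from a character of the rotation subgroup, so it has a $t$-form.

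**Symmetric groups.** We use Proposition 4 and induction on $n$. Let $K\le S_n$ be a test subgroup.

- If $K$ is intransitive, it lies in some $S_m\times S_{n-m}$ with $0<m<n$, which is good.
- If $K$ is transitive and $n$ is even, a point stabilizer lies in a subgroup of index 2 of the nilpotent group $K$. So $K\le S_{n/2}\wr S_2$, which is good.
- If $K$ is transitive and $n$ is odd, the orbits of the normal subgroup $P$ have equal size, so $P=1$. Then $K=A$ acts regularly, and the permutation $x\mapsto x^{-1}$ of $A$ inverts it.

**Type $B_n$.** The group $W(B_n)$ is the centralizer of the involution $-1$ in the symmetric group on $\Omega=\{\pm e_1,\dots,\pm e_n\}$. Apply Lemma 6.

**Type $D_n$.** The group $W(D_n)$ consists of the elements of $W(B_n)$ that are even permutations of $\Omega$. Let $J\le W(D_n)$ be abelian. Identify each orbit of $\langle J,-1\rangle$ on $\Omega$ with a quotient $Q$ of this group; $|Q|$ is even. Define $t$ on that orbit by
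$$x\mapsto ux^{-1},$$
where $u$ is a nonsquare in $Q$ if $4$ divides $|Q|$, and $u=1$ otherwise. This involution has respectively $0$ or $2$ fixed points, so it is an even permutation. It inverts $\langle J,-1\rangle$, so it commutes with $-1$. Hence $t\in W(D_n)$, and Lemma 7 applies.

**An auxiliary group.** The same argument shows that
$$T=\{\pm1\}^4\rtimes\{1,(12)(34),(13)(24),(14)(23)\}\le W(B_4)$$
is good. It has index 2 in the good group $W(B_2)\wr S_2$. Given an abelian $J\le T$, define $t$ as above with $u=1$ on every orbit. Then $t(x)=x^{-2}x$, and squares in $T$ are diagonal matrices. So $t$ is diagonal and lies in $T$. Apply Lemma 7.

## 5. Types $F_4$ and $H_4$

We use the quaternion model [CSm, Ch. 4]. Let $V=\mathbb H$, and write $[l,r]$ for the map $x\mapsto lxr^{-1}$. Thus $[-l,-r]=[l,r]$.

- For $F_4$, let $\Gamma$ be the binary tetrahedral group, and let $\Gamma'$ be its other coset in the binary octahedral group.
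- For $H_4$, let $\Gamma=\Gamma'$ be the binary icosahedral group.

The rotations in $W$ are the $[l,r]$ with $l,r$ both in $\Gamma$ or both in $\Gamma'$. Together with $x\mapsto\bar x$ they generate $W$. We need two familiar facts about these polyhedral groups.

**(Q1)** The Sylow 2-subgroups of $\Gamma$ are quaternion groups $Q_8$. In $\Gamma\cup\Gamma'$, an element $l\neq1$ of odd order has centralizer $\langle-l\rangle\le\Gamma$.

**(Q2)** Every cyclic subgroup of $\Gamma$ is inverted by some $j\in\Gamma'$ with $j^2=-1$.

Geometrically, (Q2) says that each rotation axis of $\Gamma/\{\pm1\}$ is perpendicular to an edge axis of the cube, respectively the icosahedron.

We show that each test subgroup $K=A\times P$ is covered. Write $V^A$ for the fixed space of $A$. The nontrivial irreducible real representations of $A$ are planes.

**Case 1: $A=1$.** The good group $W(B_4)$ has index 3 in $W(F_4)$. The good group $T$, which is generated by $[Q_8,Q_8]$ and $x\mapsto\bar x$, has index 225 in $W(H_4)$. By Sylow's theorem, $K$ lies in a good subgroup.

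**Case 2: $A\ne1$ and $V^A\ne0$.** Then $V^A$ and $V'=(V^A)^\perp$ are planes. Let $W'$ and $W''$ be their respective pointwise stabilizers. These are parabolic subgroups of rank at most 2 [Hu, §1.12], so they are good.

Since $A\le W'$, the group $W'$ is dihedral of order 6 or 10, with rotation subgroup $A$. The group $K$ centralizes $A$, so it acts on $V'$ by rotations. These preserve the roots of $W'$, so they agree on $V'$ with elements of $\pm A$. Thus $K$ lies in the good group $\{\pm1\}\times W'\times W''$.

**Case 3: $V^A=0$.** The $(-1)$-eigenspace of each element of $K$ is $A$-stable, so it has even dimension. Hence $K$ consists of rotations. Let $K_1$ and $K_2$ be the groups of all left and all right components of elements of $K$. They are nilpotent and contain $-1$.

Conjugation by $x\mapsto\bar x$ interchanges the components, so we may assume that $K_1$ is not a 2-group. By (Q1), $K_1=\langle-l\rangle\le\Gamma$ with $l$ of odd order. Therefore $K_2\le\Gamma$, and by (Q1) again $K_2$ is cyclic or isomorphic to $Q_8$. Choose $j$ inverting $K_1$ as in (Q2).

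If $K_2$ is cyclic, choose $j'$ inverting it as in (Q2). The involution $[j,j']\in W$ inverts the abelian group $K$.

If $K_2\cong Q_8$, then $K=[\langle l\rangle,K_2]\cong\langle l\rangle\times Q_8$, since no proper subgroup of this product maps onto both $\langle l\rangle$ and $Q_8/\{\pm1\}$. Make the following choices.

- For $H_4$, let $\Delta=K_2$ and let $j'\in K_2$ have order 4.
- For $F_4$, let $\Delta=\Gamma$ and let $j'\in\Gamma'$ have order 4.

Put $X=[\langle l\rangle,\Delta]\cong\langle l\rangle\times\Delta$ and $t=[j,j']$. Then $K\le X\le C_W(Z(K))$, and $t$ inverts $Z(K)$. It remains to show that $(X,t)$ is orthogonal.

The involution $t$ inverts the abelianization of $X$; for $F_4$, use $(\Gamma\cup\Gamma')/Q_8\cong S_3$. So every linear character $\lambda$ of $X$ has a $t$-form.

The group $\langle\Delta,j'\rangle$ is $Q_8$ or the binary octahedral group, and has its usual embedding in $SL_2(k)$. Since $j'^2=-1$, the form $\det(v,j'w)$ is a $t$-form on $M=k^2$. The orthogonal summand $S^2M$ of $M\otimes M$ then has a $t$-form as well.

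The simple $Q_8$-modules are $M$ and four linear characters. In type $F_4$, the quotient $\Delta/Q_8$ has order 3 and permutes the three nontrivial characters cyclically. So, by Clifford theory, the simple $X$-modules are the $\lambda$, the $\lambda\otimes M$ and, for $F_4$, the $\lambda\otimes S^2M$. All have $t$-forms.

By Proposition 4, $W(F_4)$ and $W(H_4)$ are good.

## 6. Type $E_8$

Let $\Lambda$ be the $E_8$ lattice, $W=\operatorname{Aut}\Lambda$ and $V=\Lambda\otimes\mathbb R$. The space $\bar\Lambda=\Lambda/2\Lambda$ carries the nondegenerate quadratic form $q(x)=(x,x)/2\bmod2$. We use four classical facts.

**(E1)** The map $W\to O(\bar\Lambda,q)$ is onto, with kernel $\{\pm1\}$. The vectors with $q=1$ correspond bijectively to the pairs $\pm\alpha$ of roots [Bo, Ch. VI, §4, Ex. 1].

**(E2)** The lattice has the two gluing descriptions
$$\Lambda\cong D_8+\mathbb Z(\tfrac12,\dots,\tfrac12),\qquad\Lambda\cong\{(x,y)\in D_4^\#\oplus D_4^\#:x-y\in D_4\},$$
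where $\#$ denotes the dual lattice. Moreover $\operatorname{Aut}D_8=W(B_8)$ and $\operatorname{Aut}D_4=W(F_4)$ [CSl, Ch. 4].

**(E3)** The $\mathbb Z$-span of the binary icosahedral group, with a suitable $W(H_4)$-invariant norm, is isometric to $\Lambda$. Hence $W(H_4)\le W$ [CSl, Ch. 8, §2.1].

**(E4)** Fix a primitive $d$-th root of unity $\zeta$. The elements of $W$ having a $\zeta$-eigenvector orthogonal to no root are all conjugate. The order of the centralizer of such an element is the product of those degrees $2,8,12,14,18,20,24,30$ that are divisible by $d$ [Sp, Thm. 4.2].

**Two stabilizers.** Let $\Sigma\subset\Lambda$ be $D_8$ or $D_4\oplus D_4$, as in (E2). Then $U=2\Sigma^\#/2\Lambda$ is a subspace of $\bar\Lambda$ of dimension 1 or 2 on which $q$ vanishes. By (E1) and Witt's theorem, every such subspace is $W$-conjugate to one of these two.

The stabilizer of $U$ is the stabilizer of $\Sigma$. By (E2), it is $W(D_8)$ in the first case. In the second case it is
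$$H=\{(w_1,w_2)\sigma^e\in W(F_4)\wr S_2:\ \pi(w_1)=\pi(w_2)\},$$
where $\pi:W(F_4)\to GL(D_4^\#/D_4)\cong S_3$ is the natural map.

Now let $K=A\times P$ be a test subgroup. As $|A|$ is odd, $\bar\Lambda$ is a semisimple $\mathbb F_2A$-module whose Brauer character is the character of $V$. This character is rational. So if a linear character of $A$ of order $d$ occurs at least twice in $V_{\mathbb C}$, then $2\varphi(d)\le8$, and $d\in\{1,3,5\}$. Also $\dim V^A$ is even. The following three cases are therefore exhaustive.

**Case 1: $\dim V^A\ge4$, or a character of order 3 is repeated.** The corresponding isotypic component $Y$ of $\bar\Lambda$ is $P$-stable and has dimension at least 4. By the Chevalley–Warning theorem, $q$ has an even number of zeros on $Y$. So $P$ fixes a nonzero $y\in Y$ with $q(y)=0$. The $A$-orbit of $y$ is $\{y\}$ or consists of three vectors with sum zero. It spans a $K$-stable subspace $U$ of dimension 1 or 2 on which $q$ vanishes.

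If $\dim U=1$, then $K$ lies in a conjugate of the good group $W(D_8)$.

If $\dim U=2$, we may assume $K\le H$. Choose a 3-element $a=(a_1,a_2)\in A$ acting nontrivially on $U$. Then $\gamma=\pi(a_1)=\pi(a_2)$ is a 3-cycle. Also $a_1^3=a_2^3=1$, since the quaternion model shows that $W(F_4)$ has no element of order 9.

Form $N_a$ in the good group $W(F_4)\wr S_2$, and put $z=(a_1,a_2^{-1})\in N_a$. An element $w=(w_1,w_2)\sigma^e$ of $N_a$ conjugates the set $\{(a_1,1),(1,a_2)\}$ to itself or to its inverse. So it normalizes $\langle z\rangle$. Moreover $\pi(w_1)$ and $\pi(w_2)$ both centralize $\gamma$ or both invert it, so they differ by a power of $\gamma$. Hence exactly one of $w,zw,z^2w$ lies in $H$. This gives
$$N_a=\langle z\rangle\rtimes R,\qquad R=N_a\cap H.$$
We have $K\le R\le W$ and $a\in Z(K)$. By Lemma 6, $Z(K)$ is good in $R$. So $K$ is covered.

**Case 2: a character of order 5 is repeated.** Its Galois conjugates fill $V_{\mathbb C}$. So $A=\langle a\rangle$ has order 5 and $V^A=0$.

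Fact (E4) applies, with $d=5$, to every element of order 5 without nonzero fixed vectors. Indeed, a root orthogonal to its $\zeta$-eigenspace would be orthogonal to the Galois conjugate eigenspaces, and these span $V_{\mathbb C}$. So all such elements are conjugate, with centralizers of order $20\cdot30=600$.

By (E3) we may therefore take $a=[l,1]\in W(H_4)$, with $l$ of order 5. The subgroup $[\langle l\rangle,\Gamma]$ of $W(H_4)$ centralizes $a$ and has order 600. Hence $K\le C_W(a)\le W(H_4)$, which is good.

**Case 3: $\dim V^A\le2$, and no nontrivial character is repeated.** Write $\bar\Lambda=\bar\Lambda^A\perp Y$. The $\mathbb F_2A$-module $Y$ is semisimple and multiplicity-free, so it is generated by one vector $y$. Let $\xi\mapsto\xi'$ be the automorphism of $\mathbb F_2A$ that inverts $A$. Define $\bar t$ to be the identity on $\bar\Lambda^A$, and put
$$\bar t(\xi y)=\xi'y.$$
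This is well defined: if $\xi y=0$, then $\xi$ annihilates $Y$, and so does its adjoint $\xi'$. It preserves $q$, because for $a,b\in A$ we have $q(a^{-1}y)=q(ay)$ and $(a^{-1}y,b^{-1}y)=(ay,by)$.

By (E1), $\bar t$ lifts to an element $t\in W$ with $tat^{-1}=\pm a^{-1}$ for $a\in A$. The sign is $+$, since $a$ has odd order.

The space $(V^A)^\perp$ is an orthogonal sum of planes that are pairwise nonisomorphic irreducible representations of $A$. Both $K$ and $t$ preserve each plane. There $K$ acts by rotations, because it centralizes $A$, and $t$ acts as a reflection, because it inverts $A$.

If $\dim V^A=2$, the nondegenerate plane $\bar\Lambda^A$ has one or three vectors with $q=1$, and $P$ fixes one of them. So $K$ and $t$ preserve a pair of roots $\pm\alpha$. Since $|A|$ is odd, $\alpha\in V^A$. Hence $K$ and $t$ act by signs on the two lines $\mathbb R\alpha$ and $V^A\cap\alpha^\perp$.

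Whether $\dim V^A$ is $0$ or $2$, it follows that $K$ is abelian and that $t$ is an involution inverting it. So $K$ is covered.

By Proposition 4, $W(E_8)$ is good.

## 7. Types $H_3$, $E_7$ and $E_6$

Let $a$ be a reflection in $W(H_4)$ or $W(E_8)$. Then
$$N_a=\langle a\rangle\times W(H_3)\qquad\text{or}\qquad N_a=\langle a\rangle\times W(E_7),$$
respectively.

Next let $a\in W(E_8)$ be an element of order 3 in a parabolic subgroup $W(A_2)$. The pointwise stabilizer of the $A_2$-plane is $W(E_6)$, and $\operatorname{Aut}A_2=\pm W(A_2)$. Hence
$$N_a=\{\pm1\}\times W(A_2)\times W(E_6).$$

In all three cases the last factor centralizes $a$, so it is good by Lemma 6. This exhausts the irreducible finite reflection groups and proves Theorems 2 and 1. ∎

## References

- [Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.
- [CSl] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
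- [CSm] J. H. Conway and D. A. Smith, *On Quaternions and Octonions*, A K Peters, 2003.
- [GM] R. Guralnick and S. Montgomery, Frobenius–Schur indicators for subgroups and the Drinfel'd double of Weyl groups, *Trans. Amer. Math. Soc.* 361 (2009), 3611–3632. Section numbers refer to arXiv:math/0703681.
- [Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
- [Ke] M. Keilberg, Higher indicators for the doubles of some totally orthogonal groups, arXiv:1207.4533.
- [KM] N. Kawanaka and H. Matsuyama, A twisted version of the Frobenius–Schur indicator and multiplicity-free permutation representations, *Hokkaido Math. J.* 19 (1990), 495–508.
- [KMM] Y. Kashina, G. Mason and S. Montgomery, Computing the Frobenius–Schur indicator for abelian extensions of Hopf algebras, *J. Algebra* 251 (2002), 888–913.
- [Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
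- [Sp] T. A. Springer, Regular elements of finite reflection groups, *Invent. Math.* 25 (1974), 159–198.
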